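\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\Pro}[1]{\mathbf{P}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Distributed Graph Clustering and Sparsification:\\ Short and Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

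\begin{abstract}
Sun and Zanetti showed that a well-clustered graph can be sparsified in a constant number of communication rounds without losing its clusters, and that a distributed averaging process recovers these clusters. The known analyses rely on matrix and scalar concentration inequalities for the first result, and on an approximation of the individual eigenvectors for the second.

We prove both theorems from first principles, in about a page each, with Markov's inequality as the only tail bound taken for granted. To sparsify, every node picks a fixed number of random neighbours. The size and volume bounds then hold deterministically, and the spectral bound follows by expanding a matrix exponential. To cluster, the nodes average Gaussian values and output the signs. This also reduces the factor $k^4$ in the gap assumption to $k$, where $k$ is the number of clusters, and lowers the message complexity.

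\medskip
\noindent\textbf{Keywords:} graph clustering, graph sparsification, distributed computing
\end{abstract}

\section{Introduction}

Many networks split into groups of nodes that are well connected internally and only loosely tied to one another. When a network is spread over many machines, one would like its nodes to discover these groups by exchanging a few short messages with their neighbours. Sun and Zanetti~\cite{SZ17} divided this task into two parts: first discard most of the edges while keeping the clusters, and then find the clusters by repeated averaging. They proved one theorem for each part, and the first has since become a building block of other clustering algorithms~\cite{MS23,LS24}. This paper gives simpler proofs of both.

\subsection{Structure of Clusters}

Consider an undirected weighted graph $G=(V,E,w)$ with $n$ nodes and $m$ edges. We write $d_u\triangleq\sum_v w(u,v)$ for the degrees, and $\vol(S)\triangleq\sum_{u\in S}d_u$ for the volume of $S\subseteq V$. The \emph{conductance} of a non-empty set $S$ and the \emph{$k$-way expansion constant} of $G$ are
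\[
\phi_G(S)\triangleq\frac{w(S,V\setminus S)}{\vol(S)},
\qquad
\rho_G(k)\triangleq\min_{\text{partition }A_1,\dots,A_k}\ \max_{1\le i\le k}\phi_G(A_i).
\]
We fix a partition $S_1,\dots,S_k$ that attains the minimum, and call its parts the \emph{optimal clusters}. With $\lambda_1(G)\le\dots\le\lambda_n(G)$ the eigenvalues of the normalised Laplacian, the strength of the cluster-structure is measured by the parameter
\[
\Upsilon_G(k)\triangleq\frac{\lambda_{k+1}(G)}{\rho_G(k)}
\]
of Peng et al.~\cite{PSZ17}, which is infinite when $\rho_G(k)=0$.

\subsection{Our Results}

The first statement is Theorem~1.1 of~\cite{SZ17}, with explicit constants.

\begin{theorem}\label{thm:sparse}
There is an algorithm that takes a graph $G=(V,E,w)$ and a parameter $\tau\ge 480/\lambda_{k+1}(G)$, and returns a reweighted subgraph $H=(V,F,w_H)$ with $|F|=O(n\tau\log n)$. With probability greater than $0.99$,
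\begin{enumerate}
\item $\lambda_{k+1}(H)\ge\lambda_{k+1}(G)/40$ and $\Upsilon_H(k)=\Omega(\Upsilon_G(k)/k)$;
\item $\phi_H(S_i)\le 400k\cdot\phi_G(S_i)$ for all $1\le i\le k$.
\end{enumerate}
In the distributed setting the algorithm uses one round and $O(n\tau\log n)$ words in total.
\end{theorem}

The original proof applies both tails of the matrix Chernoff bound to a Laplacian rescaled by a truncated pseudoinverse, and applies Hoeffding's inequality to the volumes of the clusters. Since $\lambda_{k+1}(H)$ is normalised by the degrees of $H$, this route also needs control of the sampled degrees (see~\cite{LS24}). In our proof the number of edges, the volumes and the degrees are all handled by inequalities that hold for \emph{every} outcome of the sampling. One lower-tail estimate remains, and we prove it in a few lines with the multinomial theorem.

The second statement implies Theorem~1.2 of~\cite{SZ17}.

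\begin{theorem}\label{thm:cluster}
Suppose that the optimal clusters of $G$ satisfy $\vol(S_i)\ge\beta\vol(V)$ for all $i$, and that
\begin{equation}\label{eq:gap}
\Upsilon_G(k)=\omega\left(k\log^2\frac1\beta+\log n\right).
\end{equation}
There is a distributed algorithm that runs for $T=\Theta(\log n/\lambda_{k+1}(G))$ rounds and gives each node $v$ a label $\ell_v$, with the following guarantees:
\begin{enumerate}
\item With probability greater than $0.99$, there are distinct labels $\sigma(1),\dots,\sigma(k)$ such that
\[
\vol\left(\bigcup_{i=1}^k\{v\in S_i:\ell_v\ne\sigma(i)\}\right)=o(\vol(V));
\]
\item The nodes exchange $O(T\cdot m\cdot\log(1/\beta))$ words in total.
\end{enumerate}
\end{theorem}

The original theorem has $k^4$ in place of $k$ in~\eqref{eq:gap}, and a message complexity larger by a factor of $1/\beta$. As in~\cite{SZ17}, where a label is the index of a seed node, more than $k$ labels may be available, and $\sigma$ extends to a permutation of them. The original proof approximates each of the bottom $k$ eigenvectors, orthonormalises the approximations, identifies a set of good seeds, and analyses a threshold rule. We replace these steps with one trace computation and the probability that a random hyperplane separates two vectors.

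Both theorems assert that an algorithm exists, and part of the simplification comes from choosing the algorithm. Ours are variants of those in~\cite{SZ17}. They work in the same model and require no additional knowledge of the graph.

\subsection{Related Work}

Degree-based edge sampling goes back to Spielman and Teng~\cite{ST11}. Macgregor and Sun~\cite{MS23} build cluster-preserving sparsifiers of similarity graphs through kernel density estimation, and Laenen and Sun~\cite{LS24} maintain such sparsifiers under edge insertions. He et al.~\cite{HDK25} study uniform sampling in well-clustered graphs, again by a matrix Chernoff bound on the top $n-k$ eigenspaces. Our sampling rule is a weighted form of the classical random $k$-out subgraph; see Holm et al.~\cite{HKTZZ19} for its connectivity properties.

The statement of our Lemma~\ref{lem:tail} is not new: up to constants, it is a case of the matrix Chernoff bound of Ahlswede and Winter~\cite{AW02} and Tropp~\cite{Tro12}. Their proofs use the Golden--Thompson inequality and Lieb's concavity theorem, respectively, and a different elementary approach to matrix concentration appears in~\cite{Tro15}. Our proof exploits the letters that occur exactly once in a word, an idea from trace-method arguments such as that of Alon and Roichman~\cite{AR94}. We have not seen it applied to the exponential in the way done here.

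Becchetti et al.~\cite{BCNPT17} detect communities by averaging random initial values, and they use arrays of binary colours to handle several communities in regular graphs. Labels formed from the signs of independent averaging processes appear in~\cite{BCM18}, for two communities in regular graphs. Macgregor~\cite{Mac23} applies the power method to $O(\log k)$ Gaussian vectors, and then runs $k$-means centrally. Our clustering algorithm combines these ideas. We analyse it on arbitrary weighted graphs by viewing it as the random hyperplane rounding of Goemans and Williamson~\cite{GW95}, used as a hash function as in Charikar~\cite{Cha02}. The trace computation in Lemma~\ref{lem:trace} is a form of the structure theorem of~\cite{PSZ17,MS22}, and we include its proof.

\subsection{Organisation}

Section~\ref{sec:pre} fixes the notation and the model. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse} and Theorem~\ref{thm:cluster} in Section~\ref{sec:cluster}. The two proofs can be read independently.

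\section{Preliminaries}\label{sec:pre}

Graphs have no loops or isolated nodes, logarithms are natural, and $o(\cdot)$ and $\omega(\cdot)$ refer to $n\to\infty$. We abbreviate $\lambda\triangleq\lambda_{k+1}(G)$ and $\rho\triangleq\rho_G(k)$, where $1\le k<n$ and $\lambda>0$.

Let $D_G$ be the diagonal matrix of degrees, and let $L_G$ be the Laplacian, so that
\[
x\tp L_Gx=\sum_{\{u,v\}\in E}w(u,v)(x_u-x_v)^2 .
\]
The normalised Laplacian $\calL\triangleq D_G^{-1/2}L_GD_G^{-1/2}$ has its eigenvalues in $[0,2]$. By the Courant--Fischer theorem, $\lambda_{k+1}(G)\ge\mu$ if and only if $x\tp L_Gx\ge\mu\cdot x\tp D_Gx$ on some subspace of dimension $n-k$.

Let $\delta_v$ be the standard basis vector of node $v$. Define $\chi_i(v)\triangleq\sqrt{d_v/\vol(S_i)}$ for $v\in S_i$, and $\chi_i(v)\triangleq0$ otherwise. The vectors $\chi_1,\dots,\chi_k$ are orthonormal, and $\chi_i\tp\calL\chi_i=\phi_G(S_i)\le\rho$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order.

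The distributed model is that of~\cite{SZ17}. Nodes communicate with their neighbours in synchronous rounds, and a word holds a real number. Each node knows the weights of its own edges and the parameters of the algorithm: $n$ and $\tau$ in Section~\ref{sec:sparse}, and $n$, $\beta$ and $T$ in Section~\ref{sec:cluster}.

\section{Cluster-Preserving Sparsifiers}\label{sec:sparse}

We let every node spread its own degree evenly over a few randomly chosen edges. Then no set can lose volume. Degrees may grow a great deal: in a large star, a leaf chosen by the centre receives a weight far above its original degree. However, that weight lies on an edge tying the leaf to the centre, so the Laplacian grows along with the degree. Inequality~\eqref{eq:degree} below makes this precise for every graph, and takes the place of degree concentration.

\subsection{Algorithm Description}

Set $q\triangleq\lceil\tau\log n\rceil$. Every node $u$ picks neighbours $\pi_1(u),\dots,\pi_q(u)$, with all picks independent and
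\[
\Pro{\pi_j(u)=v}=\frac{w(u,v)}{d_u}.
\]
Each pick adds weight $d_u/q$ to the edge $\{u,\pi_j(u)\}$. The graph $H$ consists of the picked edges with their accumulated weights.

There are at most $nq=O(n\tau\log n)$ such edges. In a single round, $u$ tells each neighbour it picked how much weight it added, which takes at most $nq$ words overall.

\subsection{Analysis of the Algorithm}

We need two short lemmas. The first is a lower-tail bound for sums of bounded random matrices.

\begin{lemma}\label{lem:tail}
Let $Z_1,\dots,Z_q$ be independent random symmetric $N\times N$ matrices with $0\preceq Z_j\preceq I$ and $\Ex{Z_j}\succeq\mu I$, where $\mu\ge0$. Then $\sum_jZ_j\succeq(\mu q/6)I$ with probability at least $1-N\ee^{-\mu q/6}$.
\end{lemma}

\begin{proof}
Put $Y_j\triangleq I-Z_j$, so that $\|Y_j\|\le1$ and $\|\Ex{Y_j}\|\le1-\mu$. Expand the exponential into words:
\[
\exp\Big(\sum_jY_j\Big)=\sum_{t\ge0}\frac1{t!}\sum_{j_1,\dots,j_t}Y_{j_1}\cdots Y_{j_t}.
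\]
Consider a word in which $Y_j$ occurs $s_j$ times, and condition on the matrices with $s_j\ge2$. By independence, taking the expectation replaces each matrix with $s_j=1$ by its mean. Hence the expectation of the word has norm at most $\prod_jc_{s_j}$, where $c_1\triangleq1-\mu$ and $c_s\triangleq1$ for $s\ne1$. There are $t!/\prod_js_j!$ words with these multiplicities, so
\[
\Big\|\mathbf{E}\Big[\exp\Big(\sum_jY_j\Big)\Big]\Big\|
\le\sum_{s_1,\dots,s_q\ge0}\ \prod_{j=1}^q\frac{c_{s_j}}{s_j!}=(\ee-\mu)^q .
\]
If $z$ is the least eigenvalue of $\sum_jZ_j$, then $\ee^{q-z}\le\tr\exp(\sum_jY_j)$. Thus $\Ex{\ee^{-z}}\le N(1-\mu/\ee)^q\le N\ee^{-\mu q/3}$, and Markov's inequality gives $\Pro{z\le\mu q/6}\le N\ee^{-\mu q/6}$.
\end{proof}

We will use one matrix for each of the maps $\pi_1,\dots,\pi_q$. To make these matrices bounded we damp, in the analysis only, the edges that enter an overloaded node. For a map $\pi$ distributed as the $\pi_j$, define
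\[
a_v\triangleq\sum_{u:\,\pi(u)=v}d_u,\qquad
\theta_v\triangleq\frac{d_v}{d_v+a_v},\qquad
R_\pi(x)\triangleq\sum_u\theta_{\pi(u)}\,d_u\,(x_u-x_{\pi(u)})^2 .
\]

\begin{lemma}\label{lem:damp}
For every $x\in\R^V$ we have $0\le R_\pi(x)\le4\,x\tp D_Gx$ and $\Ex{R_\pi(x)}\ge\frac12\,x\tp L_Gx$.
\end{lemma}

\begin{proof}
Since $\theta_v\le1$ and $\theta_va_v\le d_v$,
\[
R_\pi(x)\le2\sum_ud_ux_u^2+2\sum_v\theta_va_vx_v^2\le4\,x\tp D_Gx .
\]
Given $\pi(u)=v$, the mean of $a_v$ is $d_u+\sum_{y\ne u}w(y,v)\le d_u+d_v$. By Jensen's inequality, the conditional mean of $\theta_v$ is therefore at least $d_v/(2d_u+2d_v)$. Adding the two orientations of an edge $\{u,v\}$, the coefficient of $(x_u-x_v)^2$ in $\Ex{R_\pi(x)}$ is at least
\[
w(u,v)\left(\frac{d_v}{2d_u+2d_v}+\frac{d_u}{2d_u+2d_v}\right)=\frac{w(u,v)}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We start with the conductances. The picks of $u$ contribute exactly $d_u$ to its degree in $H$, so $\vol_H(S_i)\ge\vol_G(S_i)$. Every edge has $\Ex{w_H(u,v)}=2w(u,v)$, and hence $\Ex{\phi_H(S_i)}\le2\phi_G(S_i)$. By Markov's inequality and a union bound, the second statement fails with probability at most $1/200$.

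For the eigenvalue, take a subspace $W$ of dimension $n-k$ on which $x\tp L_Gx\ge\lambda\,x\tp D_Gx$. Let $Z_j$ be the matrix of the quadratic form $R_{\pi_j}/4$ on $W$, in a fixed basis that is orthonormal for the inner product $x\tp D_Gy$. By Lemma~\ref{lem:damp}, these matrices satisfy the hypotheses of Lemma~\ref{lem:tail} with $\mu=\lambda/8$. So, except with probability $n\ee^{-\lambda q/48}\le n^{-9}\le1/512$, every $x\in W$ satisfies
\begin{equation}\label{eq:lower}
x\tp L_Hx=\frac1q\sum_{j,u}d_u(x_u-x_{\pi_j(u)})^2\ge\frac1q\sum_jR_{\pi_j}(x)\ge\frac\lambda{12}\,x\tp D_Gx .
\end{equation}
On the other hand, the inequality $x_v^2\le2x_u^2+2(x_u-x_v)^2$ gives, for every outcome and every $x$,
\begin{equation}\label{eq:degree}
x\tp D_Hx=\frac1q\sum_{j,u}d_u\big(x_u^2+x_{\pi_j(u)}^2\big)\le3\,x\tp D_Gx+2\,x\tp L_Hx .
\end{equation}
Together, \eqref{eq:lower} and~\eqref{eq:degree} show that $x\tp D_Hx\le(36/\lambda+2)\,x\tp L_Hx$ on $W$. Since $\lambda\le2$, it follows that $\lambda_{k+1}(H)\ge\lambda/40$.

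Both events hold with probability at least $1-1/200-1/512>0.99$. In that case $\rho_H(k)\le\max_i\phi_H(S_i)\le400k\rho$, and so $\Upsilon_H(k)\ge\Upsilon_G(k)/(16000k)$.
\end{proof}

\section{Distributed Graph Clustering}\label{sec:cluster}

We now prove Theorem~\ref{thm:cluster}. If $\beta>1/2$, there is only one cluster and all nodes output the same label, so we assume $\beta\le1/2$.

\subsection{Algorithm}

Let $K\triangleq\min\{1/\beta,n\}$, which is at least $k$, and let $r\triangleq\lceil8\log(10K)\rceil$. Take any $T=\Theta(\log n/\lambda)$ with $T\ge3\log n/\lambda$. The algorithm has three steps.

\medskip\noindent\textbf{The \textsc{Initialisation} step:} Every node $v$ draws $r$ independent standard Gaussians $g_1(v),\dots,g_r(v)$, and sets $x^{(0,j)}(v)\triangleq g_j(v)$.

\medskip\noindent\textbf{The \textsc{Averaging} step:} In rounds $t=1,\dots,T$, the nodes apply the update rule of~\cite{SZ17} for each $1\le j\le r$:
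\[
x^{(t,j)}(v)=\frac12\,x^{(t-1,j)}(v)+\frac12\sum_{u}\frac{w(u,v)}{\sqrt{d_ud_v}}\,x^{(t-1,j)}(u).
\]
For this, node $u$ sends the $r$ numbers $x^{(t-1,j)}(u)/\sqrt{d_u}$ to its neighbours.

\medskip\noindent\textbf{The \textsc{Query} step:} Node $v$ outputs $\ell_v\triangleq\big(\sgn x^{(T,1)}(v),\dots,\sgn x^{(T,r)}(v)\big)$, where $\sgn0\triangleq1$.

\medskip\noindent The nodes exchange $2mrT=O(T\cdot m\cdot\log(1/\beta))$ words, which is the second statement of the theorem.

\subsection{Analysis of the Algorithm}

Define the symmetric matrix $M\triangleq(I-\calL/2)^T$, and the sign pattern
\[
h(a)\triangleq\big(\sgn\langle g_1,a\rangle,\dots,\sgn\langle g_r,a\rangle\big)\qquad\text{for }a\in\R^V.
\]
Then $x^{(T,j)}=Mg_j$, and so $\ell_v=h(M\delta_v)$. We take $\sigma(i)\triangleq h(M\chi_i)$ as the label of cluster $S_i$. The idea is that the vectors $M\chi_i$ are nearly orthogonal, while $M\delta_v$ points in almost the same direction as $M\chi_i$ for a typical $v\in S_i$. The following standard fact turns angles into probabilities.

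\begin{lemma}[cf.~\cite{GW95}]\label{lem:sign}
For a standard Gaussian vector $g$ and any vectors $a\ne0$ and $b$,
\[
\Pro{\sgn\langle g,a\rangle\ne\sgn\langle g,b\rangle}\le\frac{\|a-b\|}{\|a\|}.
\]
\end{lemma}

\begin{proof}
We may assume $\|a-b\|<\|a\|$, so the angle $\alpha$ between $a$ and $b$ is acute. The projection of $g$ onto a plane containing $a$ and $b$ has a uniformly random direction, so the probability equals $\alpha/\pi\le\sin\alpha$. Finally, $\|a\|\sin\alpha$ is the distance from $a$ to the line spanned by $b$, which is at most $\|a-b\|$.
\end{proof}

The next lemma contains all that we need about the graph. Let $\Pi\triangleq\sum_{i=1}^k\chi_i\chi_i\tp$.

\begin{lemma}\label{lem:trace}
We have $\|\chi_i-M\chi_i\|^2\le T\rho/2$ for every $i$, and $\|M(I-\Pi)\|_F^2\le k\rho/\lambda+n^{-2}$.
\end{lemma}

\begin{proof}
Comparing eigenvalues by Bernoulli's inequality gives $(I-M)^2\preceq I-M\preceq T\calL/2$. Since $\chi_i\tp\calL\chi_i\le\rho$, the first bound follows.

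Let $Q$ be the projection onto the bottom $k$ eigenvectors of $\calL$. Then $I-Q\preceq\calL/\lambda$, and $M^2\preceq Q+n^{-3}I$ because $(1-\lambda/2)^{2T}\le n^{-3}$. As $\tr Q=\tr\Pi=k$,
\begin{align*}
\|M(I-\Pi)\|_F^2=\tr\big((I-\Pi)M^2\big)
&\le\tr\big((I-\Pi)Q\big)+n^{-2}\\
&=\tr\big(\Pi(I-Q)\big)+n^{-2}
\le\frac1\lambda\sum_{i=1}^k\chi_i\tp\calL\chi_i+n^{-2}\le\frac{k\rho}\lambda+n^{-2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
By~\eqref{eq:gap} we have $T\rho=O(\log n/\Upsilon_G(k))=o(1)$. Hence, for large $n$, Lemma~\ref{lem:trace} gives $\|\chi_i-M\chi_i\|\le1/8$ for all $i$.

We first show that the labels $\sigma(i)$ are distinct. For $i\ne i'$ the vectors $\chi_i$ and $\chi_{i'}$ are orthogonal, so any given bit of $h(\chi_i)$ and $h(\chi_{i'})$ differs with probability $1/2$. By Lemma~\ref{lem:sign}, that bit of $\sigma(i)$ and $\sigma(i')$ differs with probability at least $1/2-2\cdot(1/8)=1/4$. The $r$ bits are independent, so some two clusters share a label with probability at most $\binom k2(3/4)^r\le\binom k2(10K)^{-2}<1/200$.

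Next, let $B$ be the set of misclassified nodes. For $v\in S_i$, the vector $M\Pi\delta_v=\sqrt{d_v/\vol(S_i)}\,M\chi_i$ has sign pattern $\sigma(i)$ and norm at least $\frac12\sqrt{d_v/\vol(V)}$. Applying Lemma~\ref{lem:sign} to $a=M\Pi\delta_v$ and $b=M\delta_v$ for each of the $r$ bits, we get
\[
\Pro{v\in B}\le2r\sqrt{\vol(V)/d_v}\cdot\|M(I-\Pi)\delta_v\| .
\]
Multiply by $d_v$ and sum over $v$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:trace} give
\[
\Ex{\vol(B)}\le2r\vol(V)\cdot\|M(I-\Pi)\|_F\le2r\left(\sqrt{\frac k{\Upsilon_G(k)}}+\frac1n\right)\vol(V).
\]
Since $r=O(\min\{\log(1/\beta),\log n\})$, this is $o(\vol(V))$ by~\eqref{eq:gap}. By Markov's inequality, $\vol(B)$ exceeds $200$ times this bound with probability at most $1/200$. The total failure probability is therefore less than $0.01$.
\end{proof}

\begin{remark}
The two algorithms can be composed. The proof above uses only an upper bound on the conductances of the $S_i$, a lower bound on $\lambda_{k+1}$, and $k\le K$. It therefore applies to the same partition in $H$, with $400k\rho$ and $\lambda/40$ in place of $\rho$ and $\lambda$. Moreover, $\vol_G(B)\le\vol_H(B)$ and $\vol_H(V)=2\vol_G(V)$, so the guarantee transfers back to $G$. For constant $\beta$ and $\tau$, and $\Upsilon_G(k)=\omega(\log n)$, this clusters $G$ in $O(\log n)$ rounds and $O(n\log^2n)$ words with probability greater than $0.98$.
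\end{remark}

\end{document}
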